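\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Og}{\mathcal O_{\gamma}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[KMS states and self-similar sets]
{A short classification of KMS states on C${}^*$-algebras
associated with self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Kajiwara and
Watatani on KMS states for the gauge action on the C${}^*$-algebra of a
self-similar set with finitely many branched points.  These are the
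criterion for a measure to extend to a KMS state, and the classification
for the unit interval and the Sierpinski gasket.  We first solve the
conditions on the measure, with the help of one explicit test function,
and then write down a state for each solution.  We use neither a basis
for the Hilbert C${}^*$-module nor an extension theorem for traces.  The
proof classifies the KMS states for every system of $N$ contractions
with the finite branch condition, with no open set condition and no
condition on orbits.  There is no $\beta$-KMS state for $\beta<\log N$
and exactly one for $\beta=\log N$.  For $\beta>\log N$ they form a
simplex with one vertex for each branched point.
\end{abstract}
\maketitle

\section{Introduction}

A family $\gamma=(\gamma_1,\dots,\gamma_N)$ of contractions on a
self-similar set $K$ can be regarded as an irreversible dynamical system.
Kajiwara and Watatani \cite{KW1} attached a C${}^*$-algebra $\Og$ to it
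by the construction of Pimsner \cite{Pi}, and in \cite{KW2} they found
that its KMS states detect the branched points of $\gamma$.  When these
points are finite in number, they proved that the $\beta$-KMS states for
the gauge action correspond to the probability measures on $K$ which
satisfy one equality and one inequality \cite[Theorem 4.7]{KW2}.  They
determined all such measures for the unit interval and for the Sierpinski
gasket \cite[Theorems 5.8 and 5.17]{KW2}.  In this paper we derive these
three theorems from one short argument.

The subject goes back to Olsen--Pedersen \cite{OP}, who found the unique
KMS state of the Cuntz algebra, and to Evans \cite{Ev}.  Exel--Laca
\cite{EL} treated infinite matrices, Pinzari--Watatani--Yonetani
\cite{PWY} finitely generated bimodules, and Laca--Neshveyev \cite{LN}
general bimodules.  The work closest to ours is Izumi--Kajiwara--Watatani
\cite{IKW}.  They simplified \cite{KW2} by means of \cite{LN}, and they
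classified the KMS states on $\Og$ under the escape condition, which asks
that every forward orbit contain a point whose forward orbit misses the
branched values \cite[Theorem 6.6]{IKW}.  De Castro \cite{dC} treated
generalized gauge actions under the same condition.  Recently
Mampusti--Mundey--Seaton \cite{MMS} classified the KMS states for systems
with a finite Markov partition.  Their systems may have infinitely many
branched values, a case which we do not consider.

All these treatments of $\Og$ first show that every admissible measure
extends to a KMS state.  In \cite{KW2} this takes an induction through
the fixed point algebra and the construction of a countable basis.  The
later papers quote it from \cite{LN}, where it rests on induced traces,
induction in stages and a perturbation of the dynamics.  The measures are
classified afterwards, by following point masses along orbits or by
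Perron--Frobenius theory.

We reverse this order.  The conditions on a measure $\mu$ include the
inequality $\int Lh\,d\mu\le e^{\beta}\int h\,d\mu$ for $h\ge0$, where
$Lh(y)$ is the sum of $h$ over the distinct points among
$\gamma_1(y),\dots,\gamma_N(y)$.  We apply it to
\[
 h=(2N)^{-G},
\]
where $G(y)$ is the expected number of visits to the branched values by
a random orbit starting at $y$.  The function $G$ is bounded, and
convexity gives $Lh\ge Nh$, with strict inequality at the branched
values.  One integration then settles every $\beta\le\log N$, and a
geometric series settles $\beta>\log N$.  At each temperature only
finitely many extreme measures remain, and each comes from a Gibbs state
on a tree or from a limit of such states.  So the extension criterion is
a consequence of the classification.  Since $h$ exists for every system
with the finite branch condition, no escape condition and no study of
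individual orbits is needed.

Our contribution is the use of $h$ and this arrangement of the proof.
The other ingredients have known sources, although we prove what we need.
The ideal in Lemma \ref{lem:ideal} was computed in \cite{KW1,KW2,MT}.
Proposition \ref{prop:restrict} is the easy direction of \cite[Theorems
2.1 and 2.5]{LN} combined with the formula of \cite[Theorem 4.2]{IKW},
which we obtain from the trace of a finite matrix.  The geometric series
and the Gibbs states on Fock space come from \cite{Ev,EL,LN}.  Their form
on path spaces and their limits at the critical temperature appear in
\cite{HLRS,AHR}.  Exponentiating a Green function is a familiar device in
the theory of Markov chains.  Apart from textbook facts, we quote only
the construction of $\Og$ and Hutchinson's theorem on invariant measures.

The paper is arranged as follows.  Section 2 fixes the notation and
describes the fibres of the bimodule.  Section 3 determines the measures
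which can come from KMS states.  Section 4 constructs the states and
proves the main result, Theorem \ref{thm:main}.  Section 5 specializes it
to the unit interval and the Sierpinski gasket.

\section{Self-similar sets and fibres of Hilbert C${}^*$-bimodules}

Let $(K,d)$ be a compact metric space with at least two points.  (The
one-point space is also excluded in \cite{KW2}, tacitly, by the use of
the absence of isolated points.)  Let $N\ge2$, and let
$\gamma_1,\dots,\gamma_N\colon K\to K$ be injective maps with Lipschitz
constant at most $\rho<1$ such that $K=\bigcup_j\gamma_j(K)$.  This
includes the proper contractions of \cite{KW2}.

For a word $w=(j_1,\dots,j_n)$ of length $|w|=n\ge0$ we write
$\gamma_w=\gamma_{j_1}\circ\dots\circ\gamma_{j_n}$ and call $\gamma_w(K)$
a cell of level $n$.  The cells of level $n$ cover $K$.  Each has at
least two points and diameter at most $\rho^n\diam K$.  Hence $K$ has no
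isolated point.

\begin{defn}
Write $\gamma(y)=\{\gamma_1(y),\dots,\gamma_N(y)\}$ and
$e(x,y)=\#\{j\mid\gamma_j(y)=x\}$.  The sets of branched points and of
branched values are
\[
 B=\{x\mid e(x,y)\ge2\text{ for some }y\},\qquad
 C=\{y\mid e(x,y)\ge2\text{ for some }x\}.
\]
The finite branch condition means that $C$ is finite.
\end{defn}

We assume this condition until the end of Section 4.  Then $B$ is finite
and $K\setminus C$ is dense.  For a bounded Borel function $a$ on $K$ we
define
\[
 Pa(y)=\frac1N\sum_{j=1}^Na(\gamma_j(y)),\qquad
 La(y)=\sum_{x\in\gamma(y)}a(x).
\]
We have $NPa(y)=\sum_{x\in\gamma(y)}e(x,y)a(x)$, where
$1\le e(x,y)\le N$.  Therefore
\begin{equation}\label{eq:PL}
\begin{aligned}
 &Pa\le La\le NPa &&\text{if }a\ge0,\\
 &La(y)=NPa(y)&&\text{if }y\notin C\text{ or }a|_B=0 .
\end{aligned}
\end{equation}
In particular $La$ is Borel.  For a finite signed Borel measure $\mu$ we
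write $\mu(a)=\int a\,d\mu$, and we define measures $P^*\mu$ and $L^*\mu$
by $P^*\mu(a)=\mu(Pa)$ and $L^*\mu(a)=\mu(La)$.  For the total variation
norm, $\|L^*\|\le N$.  By Hutchinson's theorem \cite{H}, there is exactly
one Borel probability measure $\mu^H$ on $K$ with $P^*\mu^H=\mu^H$.

Let $A={\rm C}(K)$, $\cG=\{(x,y)\mid x\in\gamma(y)\}$ and
$X={\rm C}(\cG)$.  The operations
\begin{gather*}
 (a\cdot f\cdot a')(x,y)=a(x)f(x,y)a'(y),\\
 (f|g)_A(y)=\sum_{j=1}^N\overline{f(\gamma_j(y),y)}\,g(\gamma_j(y),y)
\end{gather*}
make $X$ a separable Hilbert C${}^*$-bimodule over $A$.  We write
$\cL(X)$ for the adjointable operators and $\phi\colon A\to\cL(X)$ for
the left action.  The closed span of the operators
$\theta_{f,g}=f\cdot(g|\,\cdot\,)_A$ is denoted by $\cK(X)$, and
$I_X=\phi^{-1}(\cK(X))$.

A representation of $X$ in a C${}^*$-algebra consists of a
$*$-homomorphism $\pi$ on $A$ and a linear map $t$ on $X$ with
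\[
 t(a\cdot f\cdot a')=\pi(a)t(f)\pi(a'),\qquad t(f)^*t(g)=\pi((f|g)_A).
\]
It determines a $*$-homomorphism $t_{\cK}$ on $\cK(X)$ with
$t_{\cK}(\theta_{f,g})=t(f)t(g)^*$.  It is covariant if
$t_{\cK}(\phi(a))=\pi(a)$ for $a\in I_X$.  We call
$t(f_1)\cdots t(f_m)\pi(a)t(g_n)^*\cdots t(g_1)^*$, where $m,n\ge0$, a
monomial of degree $m-n$.

\begin{defn}[\cite{Pi,KW1}]
$\Og$ is the C${}^*$-algebra generated by the universal covariant
representation of $X$, which we write as $a\mapsto a$, $f\mapsto S_f$.
The gauge action is given by $\alpha_s(a)=a$ and
$\alpha_s(S_f)=e^{is}S_f$ for $s\in\mathbb R$.
\end{defn}

The monomials span a dense $\alpha$-invariant $*$-subalgebra of analytic
elements of $\Og$.  So for $\beta\in\mathbb R$ and $\lambda=e^\beta$, a
state $\varphi$ is a $\beta$-KMS state \cite[Section 5.3.1]{BR} exactly
when
\begin{equation}\label{eq:KMS}
 \varphi(RR')=\lambda^{-k}\varphi(R'R)
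\end{equation}
for all monomials $R,R'$, where $k$ is the degree of $R$.  The notation
$\lambda=e^\beta$ is kept throughout.

We compute in the fibres $X_y=\ell^2(\gamma(y))$, which are Hilbert
spaces of dimension at most $N$.  For $f\in X$ define $f_y\in X_y$ by
\[
 f_y(x)=\sqrt{e(x,y)}\,f(x,y).
\]
The map $f\mapsto f_y$ is onto, and $\langle f_y,g_y\rangle=(f|g)_A(y)$.
For $T\in\cL(X)$ we have $(Tf|Tf)_A\le\|T\|^2(f|f)_A$, so
$T_yf_y=(Tf)_y$ defines a $*$-homomorphism $T\mapsto T_y$.  Here
$(\theta_{f,g})_y$ is the operator $f_y\langle g_y,\cdot\,\rangle$, and
$\phi(a)_y$ is multiplication by $a$.  Thus
\begin{equation}\label{eq:tr}
 \Tr(\theta_{f,g})_y=(g|f)_A(y),\qquad \Tr\phi(a)_y=La(y),\qquad
 |\Tr T_y|\le N\|T\|.
\end{equation}
By the first and last of these formulas, $y\mapsto\Tr T_y$ is continuous
for every $T\in\cK(X)$.

\begin{lemma}\label{lem:ideal}
$I_X=\{a\in A\mid a|_B=0\}$.
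\end{lemma}

\begin{proof}
Since $I_X$ is a closed ideal of $A$, it suffices to show that its common
zero set is $B$.  If $a\in I_X$, then $L|a|^2(y)=\Tr\phi(|a|^2)_y$ is
continuous in $y$.  It equals $NP|a|^2$ on the dense set $K\setminus C$,
hence everywhere.  So $\sum_{x\in\gamma(y)}(e(x,y)-1)|a(x)|^2=0$ for all
$y$, which means $a|_B=0$.

Let $x\notin B$.  The sets $\gamma_j^{-1}(\{x\})$ are pairwise disjoint,
so by compactness $x$ has a neighbourhood $U$ such that the sets
$\gamma_j^{-1}(U)$ are pairwise disjoint.  Choose a real $a\in A$
vanishing outside $U$ with $a(x)=1$, and let $f=a\cdot1\in X$.  For each
$y$, at most one index $j$ has $a(\gamma_j(y))\ne0$.  Hence
$\theta_{f,f}=\phi(a^2)$, and $a^2$ is an element of $I_X$ which does not
vanish at $x$.
\end{proof}

\section{Measures associated with KMS states}

We identify states on $A$ with Borel probability measures $\mu$ on $K$,
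and we consider two conditions:
\begin{align}
 \mu(La)&=\lambda\mu(a)\qquad(a\in A,\ a|_B=0),\tag{K1}\\
 \mu(La)&\le\lambda\mu(a)\qquad(a\in A^+).\tag{K2}
\end{align}
In (K1) we have $La=\sum_ja\circ\gamma_j$ by \eqref{eq:PL}, so these are
conditions (3) and (4) of \cite[Theorem 4.7]{KW2}.  Together they say
that $\mu-\lambda^{-1}L^*\mu$ is a positive measure concentrated on $B$.
In particular (K2) extends to bounded Borel functions $a\ge0$.

\begin{prop}\label{prop:restrict}
If $\varphi$ is a $\beta$-KMS state on $\Og$, then $\mu=\varphi|_A$
satisfies {\rm(K1)} and {\rm(K2)}.  If $\beta\ne0$, then $\mu$ determines
$\varphi$.
\end{prop}

\begin{proof}
By \eqref{eq:KMS} we have $\lambda\varphi(S_fS_g^*)=\mu((g|f)_A)$.  By
\eqref{eq:tr}, linearity and continuity,
\[
 \lambda\varphi(S_{\cK}(T))=\int_K\Tr T_y\,d\mu(y)\qquad(T\in\cK(X)).
\]
Taking $T=\phi(a)$ with $a\in I_X$ gives (K1).

Let $a\in A^+$, and let $(E_n)$ be a sequential approximate unit of
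$\cK(X)$ with $0\le E_n\le1$.  For each $y$ we have $(E_n)_y\to1$,
because $T\mapsto T_y$ maps $\cK(X)$ onto the algebra of all operators on
$X_y$.  Put $T_n=\phi(a^{1/2})E_n\phi(a^{1/2})$.  Then
$\Tr(T_n)_y\to La(y)$ boundedly, and
$S_{\cK}(T_n)=a^{1/2}S_{\cK}(E_n)a^{1/2}\le a$.  Hence
$\mu(La)=\lim_n\lambda\varphi(S_{\cK}(T_n))\le\lambda\mu(a)$, which is
(K2).

If $\beta\ne0$, then \eqref{eq:KMS} with $R'=1$ shows that $\varphi$
vanishes on monomials of nonzero degree.  A monomial of degree zero has
the form $VaW^*$, where $V$ and $W$ are each a product of $n$ elements
$S_f$.  Then $W^*Va\in A$ and $\varphi(VaW^*)=\lambda^{-n}\mu(W^*Va)$.
\end{proof}

The next lemma is the key to solving (K1) and (K2).  We write $\chi_C$
for the characteristic function of $C$.

\begin{lemma}\label{lem:h}
There is a Borel function $h$ on $K$ such that $0<h\le1$ and
\[
 Lh\ge Nh+N\chi_Ch .
\]
\end{lemma}

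\begin{proof}
We first show that $G=\sum_{n\ge0}P^n\chi_C$ is bounded.  Let
\[
 M_n=\max_{x\in K}\#\{w\mid |w|=n,\ x\in\gamma_w(K)\}.
\]
If $x\in\gamma_u(\gamma_w(K))$, then $x\in\gamma_u(K)$ and the single
point $\gamma_u^{-1}(x)$ lies in $\gamma_w(K)$.  So $M_{m+n}\le M_mM_n$.
Since $K$ has two points, two cells of some level $m$ are disjoint, and
then $M_m\le N^m-1$.  Using also $M_n\le N^n$, we get
\begin{align*}
 P^n\chi_C(y)&=N^{-n}\#\{w\mid|w|=n,\ \gamma_w(y)\in C\}\\
 &\le\#C\cdot N^{-n}M_n\le\#C\cdot(1-N^{-m})^{\lfloor n/m\rfloor}.
\end{align*}
Thus $0\le G\le\#C\cdot mN^m$, and $PG=G-\chi_C$.

Put $h=(2N)^{-G}$.  The inequality of arithmetic and geometric means
gives
\[
 Ph\ge(2N)^{-PG}=(2N)^{\chi_C}\,h .
\]
By \eqref{eq:PL}, we have $Lh=NPh\ge Nh$ outside $C$, and
$Lh\ge Ph\ge2Nh$ on $C$.
\end{proof}

For $y\in K$ and $\lambda>N$ we define a number $Z_y(\lambda)$ and a
probability measure $\mu_{y,\lambda}$ by
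\begin{equation}\label{eq:mu}
 Z_y(\lambda)=\sum_{n=0}^\infty\lambda^{-n}(L^n1)(y),\qquad
 \mu_{y,\lambda}=\frac1{Z_y(\lambda)}
 \sum_{n=0}^\infty\lambda^{-n}(L^*)^n\delta_y .
\end{equation}
Both series converge because $\|L^*\|\le N$.

\begin{prop}\label{prop:solve}
Let $\mu$ be a probability measure satisfying {\rm(K1)} and {\rm(K2)}.
Then $\lambda\ge N$.  If $\lambda=N$, then $\mu=\mu^H$.  If $\lambda>N$,
then $\mu$ is a convex combination of the measures $\mu_{b,\lambda}$,
$b\in B$, and these measures are linearly independent.
\end{prop}

\begin{proof}
By Lemma \ref{lem:h} and (K2),
\[
 N\mu(h)+N\mu(\chi_Ch)\le\mu(Lh)\le\lambda\mu(h).
\]
Since $h>0$ everywhere, $\lambda\ge N$, and $\lambda=N$ forces
$\mu(C)=0$.  In that case $P^*\mu=N^{-1}L^*\mu\le\mu$ by \eqref{eq:PL}
and (K2).  Both $P^*\mu$ and $\mu$ have mass one, so they are equal and
$\mu=\mu^H$.

If $\lambda>N$, the operator $1-\lambda^{-1}L^*$ on signed measures is
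invertible.  It sends $\mu_{b,\lambda}$ to $\delta_b/Z_b(\lambda)$, and
it sends $\mu$ to a nonnegative combination of the $\delta_b$, $b\in B$.
So the $\mu_{b,\lambda}$ are linearly independent and $\mu$ is a
nonnegative combination of them.  Comparing masses, the coefficients add
up to one.
\end{proof}

\section{KMS states on the C${}^*$-algebra of a self-similar set}

It remains to find a KMS state for each measure in Proposition
\ref{prop:solve}.  Fix $y\in K$.  A path from $y$ is a sequence
$p=(x_n,\dots,x_1,x_0)$ with $x_0=y$ and $x_i\in\gamma(x_{i-1})$.  It has
length $|p|=n\ge0$ and end point $r(p)=x_n$.  Let $H$ be the Hilbert
space with an orthonormal basis $(\varepsilon_p)$ indexed by these paths,
and let $Q$ be the projection onto $\mathbb C\varepsilon_{(y)}$.  Every
path other than $(y)$ is uniquely of the form $(x,p)$ with
$x\in\gamma(r(p))$.  Hence
\begin{equation}\label{eq:H}
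 H=\mathbb C\varepsilon_{(y)}\oplus\bigoplus_pX_{r(p)},
\end{equation}
where the summand indexed by $p$ is spanned by the vectors
$\varepsilon_{(x,p)}$.  For $a\in A$ and $f\in X$ define
\[
 \pi(a)\varepsilon_p=a(r(p))\varepsilon_p,\qquad
 t(f)\varepsilon_p=\sum_{x\in\gamma(r(p))}f_{r(p)}(x)\,
 \varepsilon_{(x,p)} .
\]
Thus $t(f)\varepsilon_p$ is the vector $f_{r(p)}$ placed in the summand
indexed by $p$.

\begin{lemma}\label{lem:rep}
$(\pi,t)$ is a representation of $X$ on $H$, and
$\pi(a)-t_{\cK}(\phi(a))=a(y)Q$ for $a\in I_X$.
\end{lemma}

\begin{proof}
We have $\langle t(f)\varepsilon_p,t(g)\varepsilon_q\rangle
=\delta_{p,q}(f|g)_A(r(p))$.  So $t(f)$ is bounded and
$t(f)^*t(g)=\pi((f|g)_A)$.  The bimodule relation follows from
$(a\cdot f\cdot a')_z(x)=a(x)f_z(x)a'(z)$.  In the decomposition
\eqref{eq:H},
\[
 \pi(a)=a(y)\oplus\bigoplus_p\phi(a)_{r(p)},\qquad
 t_{\cK}(T)=0\oplus\bigoplus_pT_{r(p)} .
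\]
Indeed, the second formula holds for $T=\theta_{f,g}$ by the description
of $t$, and so for all $T\in\cK(X)$.  Now take $T=\phi(a)$ and subtract.
\end{proof}

\begin{prop}\label{prop:exist}
\begin{enumerate}
\item For $\lambda>N$ and $b\in B$ there is a $\beta$-KMS state
$\varphi^{b,\lambda}$ on $\Og$ whose restriction to $A$ is
$\mu_{b,\lambda}$.
\item There is a $\log N$-KMS state $\varphi^H$ on $\Og$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in K$ and $\lambda>N$, and put
$D_\lambda\varepsilon_p=\lambda^{-|p|}\varepsilon_p$.  Induction on $n$
gives $\sum_{|p|=n}a(r(p))=L^na(y)$ for bounded Borel $a$.  Hence
$\Tr D_\lambda=Z_y(\lambda)$, and the state
\[
 \omega_\lambda=Z_y(\lambda)^{-1}\Tr(D_\lambda\,\cdot\,)
\]
on $\cB(H)$ satisfies $\omega_\lambda\circ\pi=\mu_{y,\lambda}$.  A
monomial $R$ of degree $k$ in $(\pi,t)$ changes lengths by $k$, so
$D_\lambda R=\lambda^{-k}RD_\lambda$.  Therefore
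\begin{equation}\label{eq:gibbs}
 \omega_\lambda(RR')=\lambda^{-k}\omega_\lambda(R'R)\qquad
 (R'\in\cB(H)).
\end{equation}

(1) Take $y=b$.  By Lemmas \ref{lem:ideal} and \ref{lem:rep}, the pair
$(\pi,t)$ is covariant, so it defines a unital representation of $\Og$
on $H$.  Let $\varphi^{b,\lambda}$ be its composition with
$\omega_\lambda$.  Then \eqref{eq:gibbs} gives \eqref{eq:KMS}.

(2) Take any $y$, and let $\omega$ be a weak${}^*$ cluster point of the
states $\omega_\lambda$ as $\lambda\downarrow N$.  It satisfies
\eqref{eq:gibbs} with $N$ in place of $\lambda$.  By Lemma \ref{lem:h} we
have $L^n1\ge L^nh\ge N^nh$, so
$Z_y(\lambda)\ge h(y)\lambda/(\lambda-N)\to\infty$.  Since
$\|D_\lambda\|=1$, the state $\omega$ vanishes on operators of finite
rank, and hence defines a state on the Calkin algebra of $H$.  By Lemma
\ref{lem:rep}, the pair $(\pi,t)$ is covariant modulo compact operators.
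So it defines a unital $*$-homomorphism from $\Og$ to the Calkin algebra.
Its composition with $\omega$ is a state $\varphi^H$ which satisfies
\eqref{eq:KMS} with $\lambda=N$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\gamma$ satisfies the finite branch condition.  Let
$\beta\in\mathbb R$ and $\lambda=e^\beta$.  Then restriction to $A$ is an
affine bijection from the $\beta$-KMS states on $\Og$ onto the Borel
probability measures on $K$ which satisfy {\rm(K1)} and {\rm(K2)}.
Moreover:
\begin{enumerate}
\item For $\lambda<N$ there is no $\beta$-KMS state.
\item For $\lambda=N$ the only $\beta$-KMS state is $\varphi^H$, and its
restriction is the Hutchinson measure $\mu^H$.
\item For $\lambda>N$ the $\beta$-KMS states form a simplex whose extreme
points are the distinct states $\varphi^{b,\lambda}$, $b\in B$.  It is
empty if $B$ is empty.
\end{enumerate}
\end{thm}

\begin{proof}
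By Proposition \ref{prop:restrict}, the restriction of a $\beta$-KMS
state satisfies (K1) and (K2).  If $\lambda<N$, no measure does so, by
Proposition \ref{prop:solve}, and both sets are empty.  If
$\lambda\ge N$, then $\beta\ne0$, and restriction is injective by
Proposition \ref{prop:restrict}.

For $\lambda=N$ the only possible measure is $\mu^H$.  It must therefore
be the restriction of $\varphi^H$.  For $\lambda>N$ every possible
measure is a convex combination of the $\mu_{b,\lambda}$, so it is the
restriction of the same combination of the $\varphi^{b,\lambda}$.  These
states are linearly independent because their restrictions are.  Hence
they are exactly the extreme points.
\end{proof}

\section{Classification for specific examples}

To recover the classifications in \cite{KW2} we have only to locate $B$
and $C$.  In both cases there is a set $V\subset K$ with
\begin{equation}\label{eq:V}
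 B\subset V,\qquad V\cap C=\emptyset,\qquad
 \gamma_j(V)\subset V\quad(j=1,\dots,N).
\end{equation}
Then $L^*\delta_z=\sum_j\delta_{\gamma_j(z)}$ for $z\in V$, and for
$b\in B$ formula \eqref{eq:mu} becomes
\begin{equation}\label{eq:explicit}
 \mu_{b,\lambda}=\frac{\lambda-N}{\lambda}\sum_{n=0}^\infty
 \lambda^{-n}\sum_{|w|=n}\delta_{\gamma_w(b)} .
\end{equation}

\subsection{Contractions of the unit interval}

The open set condition asks for a nonempty open subset $U$ of $K$ whose
images $\gamma_j(U)$ are pairwise disjoint and contained in $U$.

\begin{thm}\label{thm:interval}
Let $K=[0,1]$ be self-similar for $N$ proper contractions with the open
set condition.  Then $\Og$ has no $\beta$-KMS state for $\lambda<N$, and
$\varphi^H$ is the only one for $\lambda=N$.  For $\lambda>N$ the
$\beta$-KMS states are the convex combinations of the states
$\varphi^{b,\lambda}$, $b\in B$.  These states are extreme, and their
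restrictions are given by \eqref{eq:explicit}.
\end{thm}

\begin{proof}
The set $U$ meets every cell, since $\gamma_w(U)\subset U$, and so it is
dense.  Each $\gamma_j$ is a strictly monotone homeomorphism onto a
nondegenerate interval $J_j$, in which $\gamma_j(U)$ is open and dense.
Since the sets $\gamma_j(U)$ are disjoint, the intervals $J_j$ have
disjoint interiors.  So a point $\gamma_i(y)=\gamma_j(y)$ with $i\ne j$
is the right end of one of $J_i,J_j$ and the left end of the other.  It
lies in $(0,1)$, and $y\in\{0,1\}$.  Thus $C$ is finite, \eqref{eq:V}
holds with $V=(0,1)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{exam}
The branches $y/2$ and $1-y/2$ of the tent map have $B=\{1/2\}$, so there
is exactly one $\beta$-KMS state for each $\beta\ge\log2$.  The maps
$y/2$ and $(y+1)/2$ have $B=\emptyset$, so the only KMS state occurs at
$\beta=\log2$.  In both cases $\mu^H$ is Lebesgue measure.
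\end{exam}

\subsection{The Sierpinski gasket}

Take an equilateral triangle with vertices $c_1,c_2,c_3$, and let
$b_1,b_2,b_3$ be the midpoints of $c_1c_2$, $c_1c_3$, $c_2c_3$.  The
system considered in \cite{KW2} consists of the similarities
$\gamma_1,\gamma_2,\gamma_3$ of ratio $1/2$ which send $(c_1,c_2,c_3)$ to
\[
 (c_1,b_1,b_2),\qquad(b_3,b_1,c_2),\qquad(b_3,c_3,b_2),
\]
respectively.  Its self-similar set $K$ is the Sierpinski gasket, which
contains all six points.

\begin{thm}\label{thm:gasket}
For this system $\Og$ has no $\beta$-KMS state for $\lambda<3$, and
$\varphi^H$ is the only one for $\lambda=3$.  For $\lambda>3$ the
$\beta$-KMS states form a two-dimensional simplex with extreme points
$\varphi^{b_1,\lambda}$, $\varphi^{b_2,\lambda}$,
$\varphi^{b_3,\lambda}$.  Their restrictions are given by
\eqref{eq:explicit} with $N=3$.
\end{thm}

\begin{proof}
The three image triangles meet only at the points
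\[
 b_1=\gamma_1(c_2)=\gamma_2(c_2),\quad
 b_2=\gamma_1(c_3)=\gamma_3(c_3),\quad
 b_3=\gamma_2(c_1)=\gamma_3(c_1).
\]
So $B=\{b_1,b_2,b_3\}$ and $C=\{c_1,c_2,c_3\}$.  A vertex of the large
triangle can be the image under $\gamma_j$ only of a vertex.  Hence
\eqref{eq:V} holds with $V=K\setminus C$, and Theorem \ref{thm:main}
applies.
\end{proof}

\end{document}
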